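\documentclass[a4paper,11pt,reqno]{amsart}

\usepackage{amssymb}
\usepackage{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\Dg}{\mathcal{D}_\G}
\newcommand{\lap}{\Delta_\G}
\newcommand{\dom}{\mathrm{dom}}
\newcommand{\re}{\mathrm{Re}}
\newcommand{\vv}{\mathrm{v}}
\newcommand{\ep}{\varepsilon}
\newcommand{\om}{\omega}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\title[Short proofs for the NLDE on metric graphs]{Short proofs for the Nonlinear Dirac equation on noncompact metric graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

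\begin{document}

\begin{abstract}
We give short proofs of the two theorems of Borrelli, Carlone and Tentarelli on the Dirac equation with nonlinearity $|\psi|^{p-2}\psi$, $p>2$, and Kirchhoff-type vertex conditions. Well-posedness in the operator domain is reduced to the Cauchy--Lipschitz Theorem in $L^2$. The branches of standing waves on star graphs are written in closed form and cross the whole spectral gap. In the Appendix we show that the solutions of the Cauchy problem are in fact global.
\end{abstract}

\maketitle

\section{Introduction and main results}

In \cite{BCT}, Borrelli, Carlone and Tentarelli presented two theorems on the NonLinear Dirac Equation (NLDE) on metric graphs. The first gives local well-posedness in the operator domain. The second attaches a branch of standing waves to each real bound state of the NonLinear Schr\"odinger Equation (NLSE) on a star graph. In this paper we prove both by elementary arguments, under the same assumptions and with somewhat stronger conclusions.

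We begin by fixing the notation and reviewing the work on which our arguments draw.

\subsection{Basics on metric graphs}

Throughout, $\G$ is a connected noncompact metric graph with finitely many edges. Each edge $e$ carries a coordinate $x_e\in I_e$, with $I_e=[0,\ell_e]$ or $I_e=[0,+\infty)$. We write $e\succ\vv$ if $e$ has an end at the vertex $\vv$; a loop is counted once for each end, and points at infinity are not regarded as vertices. We set $\nu_e(\vv)=1$ if that end is $x_e=0$, and $\nu_e(\vv)=-1$ if it is $x_e=\ell_e$. The \emph{infinite $N$-star graph} is made of $N$ half-lines $e=1,\dots,N$ with a common origin.

A function $u$, or a spinor $\psi=(\phi,\chi)^T$, is given by its restrictions $u_e$, $\psi_e$ to the edges. Lebesgue and Sobolev spaces are direct sums over the edges, with no condition at the vertices. We denote by $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ the norm and the scalar product of $L^2:=L^2(\G,\C^2)$, the latter being linear in the second entry, and by $\|\cdot\|_\infty$ the supremum norm.

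\subsection{Background and known results}

Fix $m,c>0$. Two operators are involved.

\begin{defi}[Kirchhoff Laplacian]
The operator $-\lap$ acts as $-u_e''$ on each edge. Its domain consists of the $u\in H^2(\G)$ such that, at every vertex $\vv$, the value $u_e(\vv)$ is the same for all $e\succ\vv$ and $\sum_{e\succ\vv}\nu_e(\vv)u_e'(\vv)=0$.
\end{defi}

\begin{defi}[Dirac-Kirchhoff operator]
The operator $\Dg$ acts on each edge as
\[
 (\Dg\psi)_e:=\big(-\imath c\chi_e'+mc^2\phi_e,\ -\imath c\phi_e'-mc^2\chi_e\big)^T.
\]
Its domain consists of the $\psi=(\phi,\chi)^T\in H^1(\G,\C^2)$ such that, at every vertex $\vv$,
\begin{equation}
\label{eq:vertex}
 \phi_e(\vv)\ \text{is the same for all }e\succ\vv,\qquad \sum_{e\succ\vv}\nu_e(\vv)\chi_e(\vv)=0.
\end{equation}
We endow $\dom(\Dg)$ with the norm $\|\psi\|_{\Dg}:=\|\psi\|+\|\Dg\psi\|$.
\end{defi}

The operator $\Dg$ is self-adjoint on $L^2$ (see \cite{BT} and \cite[Appendix A]{BCT-SIMA}). Apart from textbook material, this is the only fact that we use without proof. Moreover $c\|\psi'\|\leq\|\Dg\psi\|+mc^2\|\psi\|$, so the Sobolev embedding on each edge gives
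\begin{equation}
\label{eq:sob}
 \|\psi\|_\infty\leq C\|\psi\|_{\Dg},\qquad\forall\psi\in\dom(\Dg).
\end{equation}

The NLDE for $\Dg$ was studied in \cite{BCT-SIMA} with a nonlinearity confined to the bounded edges, and in \cite{BCT} with a nonlinearity acting everywhere. Later work includes variational results \cite{GLRY,Y} and local well-posedness for bounded data of low regularity on star graphs, when $p\geq3$ \cite{XY}. We know of no other proof of the two theorems of \cite{BCT}.

On the real line, solitons for arbitrary powers were computed by Cooper, Khare, Mihaila and Saxena \cite{CKMS}, following \cite{LKG}; their vector-vector interaction leads to the stationary system considered here. Bound states on star graphs were assembled from translates of a soliton by Adami, Cacciapuoti, Finco and Noja \cite{ACFN} for the NLSE, and by Sabirov, Babajanov, Matrasulov and Kevrekidis \cite{SBMK} for the Gross--Neveu model. The parity of the Dirac soliton is used at a terminal vertex in \cite{Y}.

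\subsection{Main results}

The first statement concerns the Cauchy problem
\begin{equation}
\label{eq:cauchy}
 \imath\partial_t\Psi=\Dg\Psi-|\Psi|^{p-2}\Psi,\qquad\Psi(0)=\Psi_0.
\end{equation}
A \emph{solution} of an evolution problem on an interval $J$ will always mean a solution in
\[
 C(J,\dom(\Dg))\cap C^1(J,L^2).
\]

\begin{thm}[Local well-posedness]
\label{thm:lwp}
Let $\G$ be a noncompact metric graph with finitely many edges, $p>2$ and $\Psi_0\in\dom(\Dg)$.
\begin{itemize}
 \item[(i)] Problem \eqref{eq:cauchy} has a solution on $[0,T]$ for some $T>0$, and at most one for each $T>0$. Hence it has a maximal solution $\Psi$, defined on $[0,T^*)$.
 \item[(ii)] If $\limsup_{t\to T^*}\|\Psi(t)\|_\infty<\infty$, and in particular if $\limsup_{t\to T^*}\|\Psi(t)\|_{\Dg}<\infty$, then $T^*=+\infty$.
 \item[(iii)] The norm $\|\Psi(t)\|$ is constant on $[0,T^*)$.
 \item[(iv)] The energy $E(\Psi(t))$ is constant on $[0,T^*)$, where
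 \[
  E(\psi):=\frac12\langle\psi,\Dg\psi\rangle-\frac1p\int_\G|\psi|^p\,dx.
 \]
\end{itemize}
\end{thm}

This is \cite[Theorem 1.1]{BCT}, with the $L^\infty$ criterion added in (ii). The difficulty is that the nonlinearity need not preserve $\dom(\Dg)$, since $|\psi_e(\vv)|$ may depend on $e$. In \cite{BCT} it is overcome by a contraction on a ball of $L^\infty([0,T],\dom(\Dg))\cap W^{1,\infty}([0,T],L^2)$. That requires integrating the Duhamel term by parts, estimating the time derivative of the nonlinearity, proving that the ball is complete for a weaker metric, and then improving the regularity of the fixed point.

Here we truncate the nonlinearity and solve an ordinary differential equation in $L^2$. All the regularity then comes from one Gronwall inequality, which compares the solution with its time translates. Both devices are classical. The comparison belongs to nonlinear semigroup theory \cite{Ka,Br}, and Lemma \ref{lem:lip} is a special case of a known result for reflexive spaces (see \cite[Section 4.3]{CH}, \cite[Section 6.1]{Pa}). We prove it in full; time reversibility keeps the proof short.

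The second statement concerns standing waves $e^{-\imath\om t}\psi$ on a star graph, that is, the problem
\begin{equation}
\label{eq:stat}
 \psi\in\dom(\Dg)\setminus\{0\},\qquad\Dg\psi-|\psi|^{p-2}\psi=\om\psi,
\end{equation}
and its relation with
\begin{equation}
\label{eq:nls}
 U\in\dom(-\lap)\setminus\{0\},\qquad\frac{U_e''}{2m}+|U_e|^{p-2}U_e=U_e,\quad e=1,\dots,N.
\end{equation}

\begin{thm}[Standing waves]
\label{thm:sw}
Let $\G$ be an infinite $N$-star graph and $p>2$. Problem \eqref{eq:stat} has a solution for every $\om\in(-mc^2,mc^2)$.

Moreover, each real solution $U$ of \eqref{eq:nls} gives rise to a $C^\infty$ curve
\[
 (-\infty,2mc^2)\ni\ep\longmapsto(u_\ep,v_\ep)^T\in\dom(\Dg),\qquad(u_0,v_0)=\Big(U,-\frac{\imath U'}{2mc}\Big),
\]
such that $u_\ep,v_\ep\neq0$ and, on every edge,
\begin{equation}
\label{eq:scaled}
 \left\{
 \begin{aligned}
  -\imath cv_\ep'+u_\ep&=\big(|u_\ep|^2+\ep|v_\ep|^2\big)^{\frac{p-2}{2}}u_\ep,\\
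  -\imath cu_\ep'-(2mc^2-\ep)v_\ep&=\ep\big(|u_\ep|^2+\ep|v_\ep|^2\big)^{\frac{p-2}{2}}v_\ep.
 \end{aligned}
 \right.
\end{equation}
For $\om\in(-mc^2,mc^2)$ and $\ep=mc^2-\om$, a solution of \eqref{eq:stat} is given by
\begin{equation}
\label{eq:scaling}
 \psi_{\om,e}(x_e):=\Big(\ep^{\frac1{p-2}}\,u_{\ep,e}(\sqrt\ep\,x_e),\ \ep^{\frac{p}{2(p-2)}}\,v_{\ep,e}(\sqrt\ep\,x_e)\Big)^T.
\end{equation}
\end{thm}

This contains \cite[Theorem 1.2]{BCT}, where $\om$ ranges in an unspecified left neighborhood of $mc^2$. The argument there rests on the classification of the solutions of \eqref{eq:nls}, an analysis of the linearized operator, the Fredholm Alternative and the Implicit Function Theorem (see also Remark \ref{rem:kernel}).

We observe instead that $U$ satisfies the vertex conditions for reasons of parity alone. The translations that produce $U$ from the Schr\"odinger soliton therefore work, unchanged, for the Dirac soliton at every frequency, and no perturbation argument is needed. Lemma \ref{lem:soliton} is the formula of \cite{CKMS}, rescaled so as to be regular at $\ep=0$, and Lemma \ref{lem:nls} is the classification of \cite{ACFN}. Both are proved below.

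\begin{remark}
Using $x_e/c$ as the coordinate and renaming $mc^2$ as $m$ reduces all the statements to $c=1$, which we assume from now on. The same normalization is used in the proofs of \cite{BCT}. The statement there omits the factors $c$ in $v_0$ and in front of the derivatives in \eqref{eq:scaled}; they are needed when $c\neq1$.
\end{remark}

Finally, the $L^\infty$ criterion has a consequence that plays no role in the two proofs.

\begin{prop}[Global existence]
\label{prop:global}
In Theorem \ref{thm:lwp} one always has $T^*=+\infty$.
\end{prop}

\subsection{Organization of the paper}

Sections \ref{sec:lwp} and \ref{sec:sw} are independent of each other and contain the proofs of Theorems \ref{thm:lwp} and \ref{thm:sw}. Proposition \ref{prop:global} is proved in the Appendix.

\section{Proof of Theorem \ref{thm:lwp}}
\label{sec:lwp}

We write $\cU(t):=e^{-\imath t\Dg}$ and $\dot\Psi:=\partial_t\Psi$.

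\subsection{Existence, uniqueness and blow-up alternative}

\begin{lemma}[Lipschitz nonlinearities]
\label{lem:lip}
Let $F:L^2\to L^2$ be Lipschitz with constant $K$, and let $\Psi_0\in\dom(\Dg)$. Then
\begin{equation}
\label{eq:lip}
 \imath\dot\Psi=\Dg\Psi-F(\Psi),\qquad\Psi(0)=\Psi_0,
\end{equation}
has a solution on $\R$, and every solution on an interval $[0,T]$ is a restriction of it.
\end{lemma}

\begin{proof}
By the Cauchy--Lipschitz Theorem, the problem
\[
 \dot y=\imath\,\cU(-t)F\big(\cU(t)y\big),\qquad y(0)=\Psi_0,
\]
is satisfied by exactly one $y\in C^1(\R,L^2)$, and uniqueness also holds on each $[0,T]$. If $\widetilde\Psi$ solves \eqref{eq:lip} on $[0,T]$, then $\cU(-t)\widetilde\Psi(t)$ satisfies this problem. So it only remains to show that the continuous function $\Psi(t):=\cU(t)y(t)$ is a solution of \eqref{eq:lip}.

Integrating the equation for $y$ gives
\[
 \Psi(t)=\cU(t-s)\Psi(s)+\imath\int_s^t\cU(t-\tau)F(\Psi(\tau))\,d\tau,\qquad s,t\in\R.
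\]
In particular, for each fixed $t$,
\begin{equation}
\label{eq:quot}
 \frac{\Psi(t+h)-\Psi(t)}{h}=\frac{\cU(h)-I}{h}\,\Psi(t)+\imath F(\Psi(t))+o(1)\qquad\text{in }L^2,\text{ as }h\to0.
\end{equation}
The translate $\Psi(\cdot+h)$ satisfies the same integral identity. Subtracting and applying Gronwall's Lemma, forward or backward in time, we obtain
\begin{equation}
\label{eq:gron}
 \|\Psi(t+h)-\Psi(t)\|\leq e^{K|t-s|}\|\Psi(s+h)-\Psi(s)\|,\qquad s,t,h\in\R.
\end{equation}

\emph{Step (i): the equation holds at every time.} Since $\Psi_0\in\dom(\Dg)$, the left-hand side of \eqref{eq:quot} is bounded as $h\to0$ when $t=0$. By \eqref{eq:gron}, it is bounded for every $t$. Hence $\|h^{-1}(\cU(h)-I)\Psi(t)\|\leq C_t$ for small $h$, and so
\[
 |\langle\Dg\eta,\Psi(t)\rangle|=\lim_{h\to0}\big|\big\langle\eta,h^{-1}(\cU(h)-I)\Psi(t)\big\rangle\big|\leq C_t\|\eta\|,\qquad\forall\eta\in\dom(\Dg).
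\]
By self-adjointness, $\Psi(t)\in\dom(\Dg)$. We may now let $h\to0$ in \eqref{eq:quot}: the derivative $\dot\Psi(t)$ exists and \eqref{eq:lip} holds.

\emph{Step (ii): continuity.} Dividing \eqref{eq:gron} by $|h|$ and letting $h\to0$ gives $\|\dot\Psi(t)\|\leq e^{K|t-s|}\|\dot\Psi(s)\|$. As $s$ and $t$ can be exchanged, $\|\dot\Psi\|$ is continuous. Furthermore,
\[
 \langle\eta,\imath\dot\Psi(t)\rangle=\langle\Dg\eta,\Psi(t)\rangle-\langle\eta,F(\Psi(t))\rangle
\]
is continuous in $t$ for every $\eta$ in the dense set $\dom(\Dg)$. Thus $\dot\Psi$ is weakly continuous and has continuous norm, so it is continuous in $L^2$. The same is then true of $\Dg\Psi=\imath\dot\Psi+F(\Psi)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lwp}: points (i) and (ii)]
For $R>0$ and $z\in\C^2$ set
\[
 F_R(z):=\min\{|z|,R\}^{p-2}z.
\]
This map is $C^1$ on $\{|z|\leq R\}$, equals $R^{p-2}z$ on $\{|z|\geq R\}$ and vanishes at $0$. It is therefore Lipschitz on $\C^2$ and induces a Lipschitz map of $L^2$. Let $\Psi_R$ be the solution on $\R$ given by Lemma \ref{lem:lip} with $F=F_R$. By \eqref{eq:sob}, $\|\Psi_R(t)\|_\infty$ is continuous in $t$.

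If $R>\|\Psi_0\|_\infty$, then $\|\Psi_R(t)\|_\infty<R$ on some $[0,T]$, and there $\Psi_R$ solves \eqref{eq:cauchy}. Conversely, any solution of \eqref{eq:cauchy} on $[0,T]$ is bounded by \eqref{eq:sob}, so it equals $\Psi_R$ for all large $R$. This proves (i).

Assume now that the hypothesis of (ii) holds and that $T^*<\infty$. Then we can choose $R>\sup_{0\leq t<T^*}\|\Psi(t)\|_\infty$, and $\Psi=\Psi_R$ on $[0,T^*)$. By continuity, $\|\Psi_R(t)\|_\infty<R$ up to some time larger than $T^*$. So $\Psi_R$ solves \eqref{eq:cauchy} beyond $T^*$, a contradiction.
\end{proof}

\subsection{Conservation laws}

\begin{proof}[Proof of Theorem \ref{thm:lwp}: points (iii) and (iv)]
The number $\langle\Psi,\imath\dot\Psi\rangle=\langle\Psi,\Dg\Psi\rangle-\int_\G|\Psi|^p\,dx$ is real. Hence $\frac{d}{dt}\|\Psi\|^2=2\re\langle\Psi,\dot\Psi\rangle=0$.

For the energy, let $\delta:=\Psi(t+h)-\Psi(t)$. The real gradient of $|z|^p/p$ is $|z|^{p-2}z$, which is Lipschitz on bounded sets. By \eqref{eq:sob} and \eqref{eq:cauchy}, therefore,
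\[
 E(\Psi(t+h))-E(\Psi(t))=\re\langle\delta,\imath\dot\Psi(t)\rangle+\tfrac12\langle\delta,\Dg\delta\rangle+O(\|\delta\|^2).
\]
As $h\to0$, we have $\delta/h\to\dot\Psi(t)$ and $\Dg\delta\to0$ in $L^2$. Thus $\frac{d}{dt}E(\Psi)=\re\langle\dot\Psi,\imath\dot\Psi\rangle=0$.
\end{proof}

\section{Proof of Theorem \ref{thm:sw}}
\label{sec:sw}

Let $k:=(p-2)/2$, $\ep<2m$ and $\mu:=2m-\ep>0$. For a pair of the form $(f,\imath g)$, with $f$ and $g$ real, system \eqref{eq:scaled} reads
\begin{equation}
\label{eq:real}
 f'=-(\mu+\ep\rho)g,\qquad g'=(\rho-1)f,\qquad\text{where }\rho:=(f^2+\ep g^2)^k.
\end{equation}

\subsection{The rescaled problem on the line}

For $x\in\R$ define
\[
 q_\ep(x):=\frac{\tanh(k\sqrt\mu\,x)}{\sqrt\mu},\qquad
 f_\ep:=\left(\frac{(k+1)(1-\mu q_\ep^2)}{(1+\ep q_\ep^2)^{k+1}}\right)^{\frac1{2k}},\qquad
 g_\ep:=q_\ep f_\ep.
\]
This makes sense, because $1+\ep q_\ep^2\geq1-\mu q_\ep^2>0$. The function $f_\ep$ is even and positive, while $g_\ep$ is odd and vanishes only at $0$.

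\begin{lemma}[Soliton]
\label{lem:soliton}
The pair $(f_\ep,g_\ep)$ satisfies \eqref{eq:real} on $\R$, and $\ep\mapsto(f_\ep,g_\ep)$ is of class $C^\infty$ from $(-\infty,2m)$ to $H^1(\R,\R^2)$.
\end{lemma}

\begin{proof}
We drop the index $\ep$. The definitions give
\[
 q'=k(1-\mu q^2),\qquad\rho\,(1+\ep q^2)=(k+1)(1-\mu q^2).
\]
Consequently
\begin{align*}
 \frac{f'}{f}&=-\frac{qq'}{k}\left(\frac{\mu}{1-\mu q^2}+\frac{(k+1)\ep}{1+\ep q^2}\right)=-(\mu+\ep\rho)q,\\[.1cm]
 \frac{g'}{f}&=q'+q\,\frac{f'}{f}=(k+1)(1-\mu q^2)-1-\ep\rho q^2=\rho-1,
\end{align*}
which is \eqref{eq:real}.

Next, put $\theta:=\tanh(k\sqrt\mu\,x)$ and $S:=\cosh^{-1/k}(k\sqrt\mu\,x)$. Since $1+\ep q^2=1-\theta^2+2m\theta^2/\mu$, both $f$ and $g$ have the form $S\,G(\ep,\theta)$, with $G$ smooth on $(-\infty,2m)\times[-1,1]$. Each of their derivatives in $(\ep,x)$ is a finite sum of such expressions multiplied by powers of $x$. All of them thus decay exponentially in $|x|$, locally uniformly in $\ep$, and smoothness in $H^1$ follows by dominated convergence.
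\end{proof}

\subsection{The rescaled problem on the star graph}

\begin{lemma}[Solutions for $\ep=0$]
\label{lem:nls}
Let $U$ be a real solution of \eqref{eq:nls}. Up to replacing $U$ with $-U$, there are $a\geq0$ and $s_1,\dots,s_N\in\{-1,1\}$ such that
\[
 U_e(x_e)=f_0(x_e+s_ea)\quad\text{for all }e,\qquad\text{and}\qquad a\sum_{e=1}^Ns_e=0.
\]
\end{lemma}

\begin{proof}
Let $W_e:=-U_e'/(2m)$. Then $(U_e,W_e)$ satisfies \eqref{eq:real} with $\ep=0$. This system has a $C^1$ vector field, so its trajectories are determined by their initial values. The quantity $2mW_e^2-U_e^2+|U_e|^p/(k+1)$ has zero derivative, and it vanishes at infinity because $U_e\in H^2$. If $A$ denotes the common value of the $U_e(0)$, we get
\begin{equation}
\label{eq:first}
 2mW_e(0)^2=A^2\Big(1-\frac{|A|^{2k}}{k+1}\Big),\qquad e=1,\dots,N.
\end{equation}
If $A=0$, all the initial values vanish and $U=0$. So we may assume $A>0$.

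By \eqref{eq:first}, $|W_e(0)|/A$ is independent of $e$ and smaller than $1/\sqrt{2m}$. Hence $W_e(0)=s_eAq_0(a)$ for some $a\geq0$ and some signs $s_e$. Now \eqref{eq:first} says that $A^{2k}=(k+1)(1-2mq_0(a)^2)$, that is, $A=f_0(a)$. Therefore $(U_e,W_e)$ and $(f_0,g_0)(\cdot+s_ea)$ agree at $0$, and hence everywhere. Finally, the Kirchhoff condition $\sum_eW_e(0)=0$ gives $q_0(a)\sum_es_e=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sw}]
All the equations are invariant under a global change of sign, so we may take $U$ as in Lemma \ref{lem:nls}. For $\ep<2m$, define
\[
 u_{\ep,e}(x_e):=f_\ep(x_e+s_ea),\qquad v_{\ep,e}(x_e):=\imath g_\ep(x_e+s_ea).
\]
Both functions are nonzero. By Lemma \ref{lem:soliton}, they satisfy \eqref{eq:scaled}, depend smoothly on $\ep$ in $H^1(\G)$, and reduce to $U$ and $-\imath U'/(2m)$ at $\ep=0$. By parity,
\[
 u_{\ep,e}(0)=f_\ep(a)\quad\text{for all }e,\qquad\sum_{e=1}^Nv_{\ep,e}(0)=\imath g_\ep(a)\sum_{e=1}^Ns_e=0,
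\]
since either $a=0$ or $\sum_es_e=0$. Thus $(u_\ep,v_\ep)^T\in\dom(\Dg)$.

Let now $\ep=m-\om\in(0,2m)$. The scaling \eqref{eq:scaling} preserves \eqref{eq:vertex}, and $|\psi_\om|^{p-2}$ equals $\ep(|u_\ep|^2+\ep|v_\ep|^2)^k$ evaluated at $\sqrt\ep\,x_e$. The two components of the equation in \eqref{eq:stat} are then the two equations of \eqref{eq:scaled}, multiplied by $\ep^{\frac1{p-2}+1}$ and $\ep^{\frac1{p-2}+\frac12}$, respectively. So $\psi_\om$ solves \eqref{eq:stat}.

The first claim of the theorem follows by choosing $U_e=f_0$ on every edge, which solves \eqref{eq:nls} because $f_0'(0)=0$.
\end{proof}

\begin{remark}
\label{rem:kernel}
Avoiding the linearization also removes a gap in the original argument. In the arXiv version of \cite{BCT}, Lemma 3.2 asserts that
\[
 h\in\dom(-\lap),\qquad\frac{h_e''}{2m}+(p-1)|U_e|^{p-2}h_e=h_e,\quad e=1,\dots,N,
\]
forces $h=0$. This fails for every $N\geq2$. Indeed, $h_e=b_eU_e'$ is a solution if $a=0$ and $\sum_eb_e=0$, and also if $a>0$ and $b_e=s_e$. This degeneracy is well known for the NLSE (see, e.g., \cite{KPG}). The Implicit Function Theorem therefore does not apply on the whole of $\dom(\Dg)$, although the conclusion is correct, as shown above.
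\end{remark}

\appendix

\section{Global existence}

On the line, an a priori $L^\infty$ bound for nonlinearities of this kind goes back to Delgado \cite{De} (see also \cite{GWH} and \cite[Section 3]{Pe}). We check that such a bound survives the passage through the vertices.

\begin{proof}[Proof of Proposition \ref{prop:global}]
Write $\Psi=(\Phi,X)^T$, $r^\pm:=\Phi\pm X$ and $M(t):=\max_\pm\|r^\pm(t)\|_\infty$. Then $M$ is continuous and $\|\Psi(t)\|_\infty\leq M(t)$. On each edge, in the sense of distributions,
\[
 (\partial_t\pm\partial_{x_e})r_e^\pm=\imath|\Psi_e|^{p-2}r_e^\pm-\imath m\,r_e^\mp.
\]
Both $r_e^\pm$ and the right-hand side are continuous on $[0,T^*)\times I_e$. By mollification, the identity holds classically along every characteristic segment $x_e\mp t=\mathrm{const}$. The first term on the right only changes the phase. Hence, along such a segment, $|r_e^\pm|$ grows by at most $m\int_s^tM(\tau)\,d\tau$ between the times $s<t$.

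At a vertex $\vv$, the characteristic arriving along $e$ carries the value $\Phi(\vv)-\nu_e(\vv)X_e(\vv)$, and the one leaving along $e$ carries $\Phi(\vv)+\nu_e(\vv)X_e(\vv)$. Their sum is $2\Phi(\vv)$ and, by \eqref{eq:vertex}, $\Phi(\vv)$ is the mean of the arriving values. So, in modulus, each leaving value is at most three times the largest arriving one.

Fix $\ell>0$ smaller than the length of every edge, and let $0\leq s\leq t<T^*$ with $t-s\leq\ell$. Follow a characteristic backward from time $t$ to time $s$. If it meets a vertex, the characteristics arriving there can be followed back to time $s$ without meeting another one. Therefore
\[
 M(t)\leq3M(s)+3m\int_s^tM(\tau)\,d\tau,
\]
and Gronwall's Lemma gives $M(t)\leq3e^{3m\ell}M(s)$. Iterating, $M(t)\leq(3e^{3m\ell})^{1+t/\ell}M(0)$ on $[0,T^*)$. By point (ii) of Theorem \ref{thm:lwp}, $T^*$ cannot be finite.
\end{proof}

\end{document}
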